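\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\PE}{\mathrm{PE}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\ah}{\hat{\mathsf{a}}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Sp}{\mathfrak{S}}
\newcommand{\rprod}{\mathop{\overrightarrow{\prod}}}
\newcommand{\lprod}{\mathop{\overleftarrow{\prod}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{\textbf{Unwinding spiralling 7-branes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Zenkevich found that a spiralling D5 brane crossing an NS5 brane
  gives the two-leg $K$-theoretic vertex of $\mathbb{C}^3$, and
  conjectured that a spiralling D7 brane gives the magnificent four
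  vertex. We prove this conjecture for two arbitrary legs, signs
  included. We extend it to any stack of NS5 branes of three colours,
  where $\mathbb{C}^4$ is replaced by the toric Calabi-Yau fourfold
  $y_+y_-=z_1^{N_1}z_2^{N_2}z_3^{N_3}$. We then evaluate the spiral in
  closed form for arbitrary vertical and horizontal representations of
  the Ding-Iohara-Miki (DIM) algebra. This yields an operator formula
  for the two-leg vertices of all these fourfolds and a product
  formula for their crystal partition functions. The latter contains
  Nekrasov's formula for $\mathbb{C}^4$ and also covers geometries
  which are not orbifolds, such as the conifold times $\mathbb{C}$ and
  $y_+y_-=z_1z_2z_3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A supersymmetric partition function often has two descriptions. One is
a sum over fixed points, that is, over Young diagrams of some
dimension. The other is an infinite product, in which BPS particles
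are counted as a free gas. Representation theory can connect the two.
If the sum is a matrix element of a natural operator, the relations of
the algebra may bring that operator to a form in which the product is
visible.

For branes of Type IIB string theory in the $\Omega$-background
$\mathbb{C}_{q_1}\times\mathbb{C}_{q_2}\times\mathbb{C}_{q_3}$,
$q_1q_2q_3=1$, the relevant algebra is the DIM algebra~\cite{DIM}.
Branes correspond to its representations, junctions to intertwiners,
and crossings to $R$-matrices~\cite{AFS,Zmixed,ZHW}. We need the
following part of the dictionary. The colour $c\in\{1,2,3\}$ of a
5-brane labels the plane $\mathbb{C}_{q_c}$ that it does \emph{not}
fill.
\begin{equation}
  \begin{array}{l|l|c|l}
    \text{Brane}&\text{DIM representation}&\text{levels }(\gamma,K)&\text{states}\\
    \hline
    \text{D7 (with an anti-D7)}&\text{MacMahon }\mathcal{M}(K)&(1,K)&\text{plane partitions}\\
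    \mathrm{D5}_c&\text{vertical Fock}&(1,q_c)&\text{Young diagrams}\\
    \mathrm{NS5}_c&\text{horizontal Fock }\mathcal{F}_c(u)&(q_c^{-1},1)&\text{free boson states}
  \end{array}
\end{equation}

Suppose that the vertical direction is a circle with a twist. A
vertical brane can then wind around it indefinitely, crossing a
horizontal brane at each turn. Zenkevich~\cite{Z} introduced these
spirals. He found that a D5 brane which passes under an NS5 brane on
one half of the spiral, and over it on the other half, gives the
$K$-theoretic vertex of $\mathbb{C}^3$ with two legs. He conjectured
that a D7 brane gives in the same way the magnificent four
vertex~\cite{Nek,NP}, a sum over solid partitions. He also noted that
the construction does not explain why the two-leg vertex has a closed
form~\cite{KOO}. The spiral was thus a way of writing the sum, but not
of computing it.

We obtain three results.
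\begin{enumerate}
\item We compute the D7--NS5 crossing (Theorem~\ref{thm:cross}). We
  show that a D7 brane spiralling across $N$ NS5 branes of arbitrary
  colours $c_1,\ldots,c_N$ gives the two-leg sum over the $4d$ crystal
  of the fourfold
  \begin{equation}
    \label{eq:CY}
    y_+y_-=z_{c_1}z_{c_2}\cdots z_{c_N}
    \quad\text{in }\mathbb{C}^5=\{(y_+,y_-,z_1,z_2,z_3)\}
  \end{equation}
  (Theorem~\ref{thm:vertex}). For $N=1$ this is the magnificent four
  vertex with the Nekrasov-Piazzalunga signs (Theorem~\ref{thm:M4}),
  which proves the conjecture. The D5 spiral of~\cite{Z} is the case
  $N=1$, $c_1=3$, $K=q_2$.

\item We evaluate the spiral for \emph{any} vertical representation
  and \emph{any} horizontal representation with a vacuum vector
  (Theorem~\ref{thm:main}). The result is a single free boson vertex
  operator, multiplied on each side by an explicit operator attached
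  to a leg.

\item Without legs we get a product formula for the crystal partition
  function of every fourfold~\eqref{eq:CY}
  (Theorem~\ref{thm:product}).
\end{enumerate}

Let us compare this with what is known. For $\mathbb{C}^4$ the product
formula was conjectured in~\cite{Nek,NP} and proved by Kool and
Rennemo~\cite{KR}. A proof through cohomological Hall algebras appears
in~\cite{COHA}. Equal colours give
$\mathbb{C}^2/\mathbb{Z}_N\times\mathbb{C}^2$, for which the formula
was conjectured in~\cite{CKM2,ST} and proved by Liu~\cite{Liu}. Our
argument is purely algebraic and treats all colourings at once.
Crystals for toric fourfolds were introduced in~\cite{Franco,BSY}, and
Kimura and Noshita~\cite{KNcon} recently constructed the magnificent
four system on the conifold times $\mathbb{C}$. We know of no earlier
proof of the product formula for mixed colours, or of the two-leg
formula for fourfolds given here. The formula of~\cite{KOO} concerns
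threefolds.

On the algebraic side, the $R$-matrix for two vertical MacMahon
representations was studied in~\cite{MacR}, and free field expressions
for the magnificent four were given in~\cite{KN}. Spirals were applied
to integrable systems in~\cite{Z2}. Infinite products of shifted
$R$-matrices go back to~\cite{JKOS,ABRR}. To evaluate them we rotate
the half-plane of slopes over which the $R$-matrix
factorizes~\cite{BS,Negut} (see~\cite{Zwall} for the brane picture).
The idea of conjugating by one operator for each slope is that of the
dynamical Weyl group of Etingof and Varchenko~\cite{EV}, in the form
developed by Okounkov and Smirnov~\cite{OS}. What we add is that, for
a vertical and a horizontal representation, the \emph{same} operator
conjugates both halves of the spiral, and that its vacuum averages
give the product formula.

Sec.~\ref{sec:reminder} collects the facts that we quote and defines
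the spiral. The crossings are computed in sec.~\ref{sec:cross} and
assembled into the vertex in sec.~\ref{sec:vertex}. The spiral is
evaluated in sec.~\ref{sec:unwind}, and the product formula is derived
in sec.~\ref{sec:product}. Open questions are listed in
sec.~\ref{sec:concl}.

\section{Reminder: slopes and the universal $R$-matrix}
\label{sec:reminder}
\paragraph{Notation.}
All parameters are generic unless stated otherwise. For an expression
$A$, let $A^*$ be obtained by inverting all variables and $A^{[n]}$ by
raising them to the $n$-th power. Put
$\PE[A]=\exp\sum_{n\geq1}A^{[n]}/n$ and
\begin{equation}
  \kappa=(1-q_1)(1-q_2)(1-q_3),\qquad \kappa_n=\kappa^{[n]},\qquad
  p_c=\frac{\kappa}{1-q_c},\qquad
  L(s,k)=\frac{s(1-k)}{(1-s)(1-ks)}.
\end{equation}
Then $p_c^*=q_cp_c$, $p_c-p_c^*=\kappa$ and $\kappa^*=-\kappa$. For a
finite sum of monomials $A=\sum n_\xi\,\xi$ let
\begin{equation}
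  \Eu(A)=\prod_{\xi\neq1}(1-\xi)^{n_\xi},\qquad
  \ah(A)=\prod_{\xi\neq1}(\xi^{1/2}-\xi^{-1/2})^{n_\xi}.
\end{equation}
The constant term $n_1=n_1(A)$ is omitted in both products. With
$\det A=\prod\xi^{n_\xi}$ and $\mathrm{rk}\,A=\sum n_\xi$ we have
\begin{equation}
  \label{eq:flip}
  \Eu(A)=(\det A)^{1/2}\,\ah(A^*),\qquad
  \ah(A^*)=(-1)^{\mathrm{rk}A-n_1}\,\ah(A).
\end{equation}
A multiple of $p_c$ has rank $0$ and determinant $1$. Hence
\begin{equation}
  \label{eq:sym}
  \Eu(A)=\Eu(A^*)\quad\text{if $A$ is a sum of multiples of
    $p_1,p_2,p_3$ and } n_1(A)=0.
\end{equation}

\paragraph{The algebra.}
We use the elliptic Hall presentation~\cite{BS,Sch}. The generators
$h_\rr$ are labelled by nonzero vectors
$\rr=(r_1,r_2)\in\mathbb{Z}^2$ together with a choice of
$\arg\rr\in\mathbb{R}$. A prime increases the argument by $\pi$. The
central elements are $C^\rr=\gamma^{r_1}K^{r_2}$. The relations are
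\begin{equation}
  \label{eq:EHA}
  h_{\rr''}=C^\rr h_\rr,\qquad
  [h_{\rr'},h_\rr]=\frac{n}{\kappa_n}(1-C^{-\rr}),\qquad
  [h_\sv,h_\rr]=\frac{\theta_{\rr+\sv}}{\kappa},
\end{equation}
and generators with parallel vectors of nonzero sum commute. Here
$n=\gcd(r_1,r_2)$, and
$\sum_{n\geq0}\theta_{n\rr}s^n=\exp\sum_{n\geq1}\kappa_nh_{n\rr}s^n/n$
for primitive $\rr$. The last relation is imposed when
$\arg\rr<\arg(\rr+\sv)<\arg\sv<\arg\rr+\pi$, one of $\rr,\sv$ is
primitive, and the triangle $0,\rr,\rr+\sv$ has no interior lattice
points.\footnote{In the notation of~\cite{Negut}, $\gamma=c_1^2$ and
  $K=c_2^2$. For $-\frac\pi2<\arg\rr\leq\frac\pi2$ one has
  $h_\rr=u_\rr$ and $h_{\rr'}=C^{-\rr/2}u_{-\rr}$.} Two symmetries are
visible in~\eqref{eq:EHA}. The universal cover of $SL(2,\mathbb{Z})$
acts by automorphisms, and
\begin{equation}
  \iota:\quad h_\rr\mapsto-h_\rr,\quad q_c\mapsto q_c^{-1},\quad C^\rr\mapsto C^\rr
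\end{equation}
is an antiautomorphism.

Taking arguments in $[0,2\pi)$, put $h_{\pm n}=h_{(\pm n,0)}$ and
\begin{equation}
\begin{gathered}
  e(z)=\sum_{l\in\mathbb{Z}}h_{(l,1)}z^{-l},\qquad
  f(z)=\sum_{l\in\mathbb{Z}}h_{(l,-1)}z^{-l},\\
  \psi^+(z)=K^{-1}\exp\sum_{n\geq1}\frac{\kappa_n}{n}h_nz^{-n},\qquad
  \psi^-(z)=\exp\sum_{n\geq1}\frac{\kappa_n}{n}h_{-n}z^{n}.
\end{gathered}
\end{equation}
These are the usual DIM currents, with
$\kappa[f(z),e(w)]=\delta(z/w)\psi^-(w)-\delta(\gamma w/z)\psi^+(w)$.
Writing $\gamma_2=1\otimes\gamma$, the coproduct is
\begin{equation}
\begin{aligned}
  \Delta f(z)&=f(z)\otimes1+\psi^-(z)\otimes f(z),&
  \Delta\psi^-(z)&=\psi^-(z)\otimes\psi^-(z),\\
  \Delta e(z)&=1\otimes e(z)+e(\gamma_2z)\otimes\psi^+(z),\qquad&
  \Delta\psi^+(z)&=\psi^+(\gamma_2z)\otimes\psi^+(z).
\end{aligned}
\end{equation}

\paragraph{Representations.}
All representations have a grading by nonnegative integers with
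finite-dimensional components, and $\gamma,K$ act by scalars. We call
$V$ \emph{vertical} if $\gamma=1$ and $h_\rr$ changes the degree $d_V$
by $r_2$. We call $W$ \emph{horizontal} if $K=1$, $h_\rr$ changes the
degree $d_W$ by $-r_1$, and the component of degree zero is spanned by
one vector $|0\rangle$. We then write
\begin{equation}
  h_{(0,\pm n)}|0\rangle=\omega_{\pm n}|0\rangle .
\end{equation}
On $V\otimes W$ the letter $K$ means the level of $V$, and $\gamma$
the level of $W$.

The Fock representation $\mathcal{F}_c(u)$~\cite{FHHSY} is horizontal,
with $\gamma=q_c^{-1}$. Put $\alpha_n=-p_c^{[n]}h_n$, so that
$[\alpha_n,h_{-n}]=n$, and define
\begin{equation}
  \Gamma_-(B)=\exp\sum_{n\geq1}\frac{B^{[n]}}{n}h_{-n},\qquad
  \Gamma_+(A)=\exp\sum_{n\geq1}\frac{A^{[n]}}{n}\alpha_n .
\end{equation}
Then $\Gamma_+(A)\Gamma_-(B)=\PE[AB]\,\Gamma_-(B)\Gamma_+(A)$, and the
currents act by
\begin{equation}
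  \label{eq:Fock}
  e(z)=\frac{u}{p_c}\,\Gamma_-(p_cz)\Gamma_+(-z^{-1}),\qquad
  f(z)=-\frac{1}{up_c^*}\,\Gamma_-(-p_c^*z)\Gamma_+(z^{-1}).
\end{equation}

The MacMahon representation $\mathcal{M}(K)$~\cite{FJMM} is vertical.
Its basis is labelled by finite plane partitions
$\pi\subset\mathbb{Z}_{\geq0}^3$. A box $x$ has weight
$q^x=q_1^{x_1}q_2^{x_2}q_3^{x_3}$, and $\chi_\pi=\sum_{x\in\pi}q^x$.
We denote the unit vectors by $\varepsilon_c$, put
$\varepsilon_I=\sum_{c\in I}\varepsilon_c$, and write $\mathbf{1}$ for
the vector with all entries $1$. The eigenvalues of $\psi^+(z)$ and
$\psi^-(z)$ are the expansions at $\infty$ and at $0$ of
\begin{equation}
  \psi_\pi(z)=\Eu\big(z(K^{-1}-1-\kappa\chi_\pi^*)\big).
\end{equation}
The current $e(z)$ adds a box $x$ to $\sigma$ with coefficient
$\delta(q^x/z)\,e_{\sigma+x,\sigma}$, and $f(z)$ removes it with
coefficient $\delta(q^x/z)f_{\sigma,\sigma+x}$. The function
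$\psi_\sigma$ has a simple pole at $q^x$, and the coefficient of
$\delta(q^x/z)$ in $\psi^-_\sigma-\psi^+_\sigma$ is
\begin{equation}
  \label{eq:res}
  \kappa\,f_{\sigma,\sigma+x}\,e_{\sigma+x,\sigma}
  =\Eu\big(q^x(K^{-1}-1-\kappa\chi_\sigma^*)\big)\neq0 .
\end{equation}
Two boxes with $q^{x-y}\in\{1,q_1^{\pm1},q_2^{\pm1},q_3^{\pm1}\}$ are
comparable in the coordinatewise order. This never happens for
distinct boxes $x,y$ that can both be added to $\sigma$. For such
boxes the $ee$ and $ff$ exchange relations give
\begin{equation}
  \label{eq:exch}
  \frac{e_{\sigma+x+y,\sigma+x}\,e_{\sigma+x,\sigma}}
       {e_{\sigma+x+y,\sigma+y}\,e_{\sigma+y,\sigma}}
  =\frac{f_{\sigma,\sigma+x}\,f_{\sigma+x,\sigma+x+y}}
        {f_{\sigma,\sigma+y}\,f_{\sigma+y,\sigma+x+y}}
  =\Eu(\kappa q^{x-y}).
\end{equation}

\paragraph{The $R$-matrix.}
For primitive $\rr$ let
\begin{equation}
  \label{eq:R}
  E_\rr=\exp\sum_{n\geq1}\frac{\kappa_n}{n}\,h_{n\rr}\otimes h_{n\rr'},
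  \qquad
  \mathcal{R}=\rprod_{0\leq\arg\rr<\pi}E_\rr,\qquad
  \overline{\mathcal{R}}=\lprod_{0\leq\arg\rr<\pi}E_{\rr'}^{-1}.
\end{equation}
The arrow shows the direction in which the argument grows. We separate
the boundary factors by writing $\mathcal{R}=E_{(1,0)}X$ and
$\overline{\mathcal{R}}=YE_{(1,0)'}^{-1}$. By~\cite{BS,Negut}, $X$ is
the canonical tensor of the pairing between the subalgebras generated
by $e(z)$ and by $f(z)$. Hence $\mathcal{R}$ is the universal
$R$-matrix without its Cartan factor~\cite{Negut,FJMMR}. In our
normalization $\mathcal{R}\Delta=\varsigma(\Delta^{\mathrm{op}})\mathcal{R}$,
where $\varsigma(a\otimes b)=C^{\deg b}a\otimes b$. The operator
$\mathcal{R}$ is the undercrossing. The operator
$\overline{\mathcal{R}}$ is the overcrossing: it is
$\mathcal{R}_{21}^{-1}$ with the shift $\varsigma$ taken into account.

We use three standard consequences.
\begin{enumerate}
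\item[(R1)] For $\arg\rr=0$, the tensor $X$ commutes with
  $h_\rr\otimes1+1\otimes h_{\rr''}$ and with
  $h_{\rr'}\otimes1+1\otimes h_{\rr'}$. The same holds for $Y$ with
  $\rr$ replaced by $\rr'$.
\item[(R2)] On $V\otimes W$,
  \begin{align}
    [f(z)\otimes1,X]&=X\big(\psi^-(z)\otimes f(z)\big)
      -\big(\psi^+(z)\otimes f(z)\big)X,\label{eq:recX}\\
    [e(z)\otimes1,Y]&=Y\big(\psi^-(z)\otimes e(z/\gamma)\big)
      -\big(\psi^+(z)\otimes e(z/\gamma)\big)Y.\label{eq:recY}
  \end{align}
\item[(R3)] For a stack
  $W=\mathcal{F}_{c_1}(u_1)\otimes\cdots\otimes\mathcal{F}_{c_N}(u_N)$,
  quasitriangularity gives
  \begin{equation}
    \label{eq:fusion}
    \mathcal{R}=\mathcal{R}_N\cdots\mathcal{R}_1,\qquad
    \overline{\mathcal{R}}=\overline{\mathcal{R}}_N(v_N)\cdots
    \overline{\mathcal{R}}_1(v_1),\qquad v_a=q_{c_1}\cdots q_{c_{a-1}}.
  \end{equation}
  The subscript labels the Fock space, and the argument $v$ means
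  conjugation by $v^{d_W}$.
\end{enumerate}
The statements about $Y$ follow from those about $X$ by the rotation
through $\pi$ followed by $\iota$, which inverts each $E_\rr$ and
reverses products. No infinite product has to be inverted. By
$SL(2,\mathbb{Z})$ symmetry, (R1) holds for every open half-plane with
rational boundary.

\paragraph{The spiral.}
Spectral parameters act by $h_\rr\mapsto v^{r_1}h_\rr$ on $V$ and by
$h_\rr\mapsto u^{r_2}h_\rr$ on $W$. This conjugates each $E_\rr$ by
$u^{-d_V}v^{d_W}$. Because of $\varsigma$, an undercrossing multiplies
$u$ by $K$ and an overcrossing divides $v$ by $\gamma$. A turn around
the circle inserts $\Lambda^{d_V}$ and divides $v$ by a twist
parameter $M$. Once these shifts are traded for gradings, the two
kinds of turns become
\begin{equation}
  \mathcal{U}=g_R\mathcal{R},\quad g_R=(K\Lambda)^{d_V}M^{d_W},\qquad\qquad
  \mathcal{O}=g_L\overline{\mathcal{R}},\quad g_L=\Lambda^{d_V}(\gamma M)^{d_W}.
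\end{equation}
The spiral, with the horizontal brane in its vacuum state at both
ends, is
\begin{equation}
  \label{eq:spiral}
  \Sp=\lim_{j\to\infty}\Lambda^{-jd_V}\,
  \langle0|\,\mathcal{O}^j\,\mathcal{U}^j\,|0\rangle\,(K\Lambda)^{-jd_V}.
\end{equation}
Its matrix elements on $V$ are formal power series in $\Lambda$ and
$M$, and the limit exists by Lemma~\ref{lem:limit} below. In~\cite{Z}
the shifts are shared equally between the two crossings, and the
parameters called $\Lambda$ and $\mu$ there correspond to our
$\Lambda K^{1/2}$ and $M\gamma^{1/2}$.

\section{D7--NS5 crossing operators}
\label{sec:cross}
Write $\pi\prec_c\pi'$ if $\pi\subset\pi'$ and no two boxes of
$\pi'\setminus\pi$ differ by $\varepsilon_c$. This is interlacing of
plane partitions in the direction $c$. The following theorem extends
the D5--NS5 crossings of~\cite{ZHW,Z}.

\begin{thm}
  \label{thm:cross}
  On $\mathcal{M}(K)\otimes\mathcal{F}_c(u)$ the operators
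  $\langle\pi'|\mathcal{R}|\pi\rangle$ and
  $\langle\pi|\overline{\mathcal{R}}|\pi'\rangle$ vanish unless
  $\pi\prec_c\pi'$. In that case add the boxes
  $x^{(1)},\ldots,x^{(l)}$ of $\pi'\setminus\pi$ to $\pi$ one at a
  time. Let $e_{\pi'\pi}$ and $f_{\pi\pi'}$ be the products of the
  coefficients of $e$ and of $f$ along this path, and put $p=p_c$ and
  $\Omega=\prod_{i<j}\Eu(p\,q^{x^{(j)}-x^{(i)}})$. Then
  \begin{align}
    \langle\pi'|\mathcal{R}|\pi\rangle&=
    \Big(\frac{-\kappa}{up^*}\Big)^{l}e_{\pi'\pi}\,\Omega\;
    \Gamma_-\big(1-K-p\chi_{\pi'}+p^*\chi_\pi\big)\,
    \Gamma_+\big(\chi_{\pi'}^*-\chi_\pi^*\big),\label{eq:under}\\
    \langle\pi|\overline{\mathcal{R}}|\pi'\rangle&=
    \Big(\frac{-\kappa u}{p}\Big)^{l}f_{\pi\pi'}\,\Omega\;
    \Gamma_-\big(p^*\chi_{\pi'}-p^*\chi_\pi\big)\,
    \Gamma_+\Big(\frac{1-K^{-1}}{p^*}-\chi_{\pi'}^*+q_c^{-1}\chi_\pi^*\Big).
    \label{eq:over}
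  \end{align}
\end{thm}

\begin{proof}
  On the state $|\pi'\rangle$ the boundary factors are
  \begin{equation*}
    E_{(1,0)}=\Gamma_-(1-K-\kappa\chi_{\pi'}),\qquad
    E_{(1,0)'}^{-1}=\Gamma_+\big((1-K^{-1}+\kappa\chi^*_{\pi'})/p^*\big).
  \end{equation*}
  By~\eqref{eq:Fock} it is therefore enough to prove that
  \begin{equation}
    \label{eq:XY}
    X_{\pi'\pi}=\kappa^le_{\pi'\pi}\,\Omega\;
      {:}\!\prod_{y\in\pi'\setminus\pi}\!f(q^y){:}\,,\qquad
    Y_{\pi\pi'}=(-\kappa)^lf_{\pi\pi'}\,\Omega\;
      {:}\!\prod_{y\in\pi'\setminus\pi}\!e(q_cq^y){:}
  \end{equation}
  for $\pi\prec_c\pi'$, and that both vanish otherwise. This is clear
  if $|\pi'|\leq|\pi|$. In the other case we use induction on
  $|\pi'|$. Choose a maximal box $x$ of $\pi'\setminus\pi$ and put
  $\sigma=\pi'-x$. Take the matrix element
  $\langle\sigma|\cdots|\pi\rangle$ of~\eqref{eq:recX} and extract the
  coefficient of $\delta(q^x/z)$.

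  The term $(f(z)\otimes1)X$ gives $f_{\sigma\pi'}X_{\pi'\pi}$. The
  term $X(f(z)\otimes1)$ can contribute only through a removable box
  $y\in\pi$ with $q^y=q^x$. Then $y=x-k\mathbf{1}$ with $k\geq1$, so
  both $y$ and $y+\varepsilon_c$ lie in $\sigma\setminus(\pi-y)$. Thus
  $X_{\sigma,\pi-y}=0$ by induction, and this term drops out.

  If $\pi\not\prec_c\sigma$, the right hand side vanishes and
  $X_{\pi'\pi}=0$, as required. Let $\pi\prec_c\sigma$. We have
  $f(z)f(w)=\Eu(p^*w/z)\,{:}f(z)f(w){:}$. So the right hand side is
  ${:}f(z)X_{\sigma\pi}{:}$ times the difference of the expansions at
  $0$ and at $\infty$ of the rational function
  \begin{equation}
    \label{eq:ratfun}
    \psi_\pi(z)\prod_{y\in\sigma\setminus\pi}\Eu(p^*zq^{-y})
    =\psi_\sigma(z)\prod_{y\in\sigma\setminus\pi}\Eu(p\,zq^{-y}).
  \end{equation}
  No box of $\sigma$ is $\geq x$. Hence a factor $\Eu(p\,zq^{-y})$ can
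  vanish or have a pole at $z=q^x$ only if
  $y=x-\varepsilon_c-\varepsilon_I-k\mathbf{1}$, where $k\geq0$ and
  $c\notin I$. If $k>0$ or $I\neq\varnothing$, then $y+\varepsilon_c$
  also lies in $\sigma\setminus\pi$, contrary to $\pi\prec_c\sigma$.
  The remaining case $y=x-\varepsilon_c$ gives a zero, and it occurs
  exactly when $\pi\not\prec_c\pi'$. This zero cancels the pole of
  $\psi_\sigma$, so $X_{\pi'\pi}=0$. If $\pi\prec_c\pi'$, then
  \eqref{eq:res} gives
  \begin{equation*}
    X_{\pi'\pi}=\kappa\,e_{\pi'\sigma}
    \prod_{y\in\sigma\setminus\pi}\Eu(p\,q^{x-y})\;{:}f(q^x)X_{\sigma\pi}{:}\,,
  \end{equation*}
  which completes the induction for $X$.

  For $Y$ take the matrix element $\langle\pi|\cdots|\sigma\rangle$
  of~\eqref{eq:recY}. By the same argument the left hand side gives
  $-Y_{\pi\pi'}e_{\pi'\sigma}$. Since
  $e(z)e(w)=\Eu(pw/z)\,{:}e(z)e(w){:}$, the right hand side is
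  ${:}e(q_cz)Y_{\pi\sigma}{:}$ times the same difference of expansions
  of~\eqref{eq:ratfun}. The second formula in~\eqref{eq:XY} follows.
\end{proof}

\section{Spiralling 7-branes and the magnificent four vertex}
\label{sec:vertex}
Let $V=\mathcal{M}(K)$ and let $W$ be the stack in (R3), so that
$\gamma=\prod_aq_{c_a}^{-1}$. Extend $c_i$ and $u_i$ to all
$i\in\mathbb{Z}$ with period $N$, and write $P_i=p_{c_i}$. Congruences
are modulo $N$.

Number the crossings in the order in which they act, with
undercrossings at $i\leq0$ and overcrossings at $i\geq1$. Let $\pi_i$
be the state of the D7 brane after the $i$-th crossing. By
Theorem~\ref{thm:cross}, $\langle\mu|\Sp|\lambda\rangle$ is a sum of
terms $T(\rho)$ over the \emph{configurations} $\rho=(\pi_i)$ with
\begin{equation}
  \label{eq:config}
  \cdots\prec_{c_3}\pi_2\prec_{c_2}\pi_1\prec_{c_1}\pi_0
  \succ_{c_0}\pi_{-1}\succ_{c_{-1}}\pi_{-2}\succ_{c_{-2}}\cdots,
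\end{equation}
where $\pi_i=\mu$ for $i\gg0$ and $\pi_i=\lambda$ for $i\ll0$. There
are finitely many of them at each order in $\Lambda$. We call the
plane partitions $\lambda,\mu$ the legs. We regard $\rho$ as the set
of its \emph{atoms} $b=(i,x)$, $x\in\pi_i$. The
conditions~\eqref{eq:config} say that certain atoms force the presence
of others, so $\rho$ is an order ideal in a poset. For given legs
there is a smallest configuration $\rho_{\min}$.

Write $M=m^N$ and $\tau_i=q_{c_i}/m$. Assign to an atom the weight
$\xi_b=s_iq^x$, where
\begin{equation}
  s_i=m^{-i}\quad(i\leq0),\qquad s_i=\tau_1\cdots\tau_i\quad(i\geq0),
  \qquad\text{and put}\quad Z_i=s_i\chi_{\pi_i}.
\end{equation}
The possible atoms with $i\equiv0$ are the monomials in the coordinate
ring of~\eqref{eq:CY}, where $z_c$, $y_-$ and $y_+$ have weights
$q_c$, $M$ and $(\gamma M)^{-1}$. In general an atom belongs to the
node $i\bmod N$ of a cyclic quiver. Its neighbouring nodes are joined
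by opposite arrows of weights $\tau_i$ and $m$, whose product is
$z_{c_i}$. The interaction between atoms is given by the character
\begin{equation}
  \label{eq:T}
  \mathsf{T}_{ii'}=\delta_{i\equiv i'}\,(P_i+P_{i+1}^*)
  -\delta_{i\equiv i'+1}\,mP_i-\delta_{i+1\equiv i'}\,m^{-1}P_{i+1}^* .
\end{equation}
Since $P_i-P_i^*=\kappa$ for every $i$, we have
$\mathsf{T}_{ii'}^*=\mathsf{T}_{i'i}$. We also need the fugacities and
the one-atom factors
\begin{equation}
  \Lambda_i=\Lambda^{\delta_{i\equiv0}}\,\frac{u_{i+1}}{u_i},\qquad
  \nu_i=\frac{\kappa}{P_i^*P_{i+1}}\,\Eu(-mP_i)^{\delta_{N,1}} .
\end{equation}

Define the \emph{crystal weight} by $w(\rho_{\min})=1$ and the
following rule for adding an atom $b=(i,x)$:
\begin{gather}
  \frac{w(\rho+b)}{w(\rho)}=\Lambda_i\,\nu_i\,
  \Big(K\,\Eu\big(K^{-1}\xi_b-\xi_b\big)\Big)^{\delta_{i\equiv0}}\,
  \Eu\big(\xi_b\,\mathsf{Y}_i(\rho)\big),\label{eq:weight}\\
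  \mathsf{Y}_i(\rho)=\sum_{j\equiv i}\Big((P_j+P_{j+1}^*)Z_j^*
  -mP_jZ_{j-1}^*-m^{-1}P_{j+1}^*Z_{j+1}^*\Big).\label{eq:Y}
\end{gather}
The summand in~\eqref{eq:Y} vanishes for large $|j|$, also in the
presence of legs. For finite $\rho$ the sum is
$\sum_{b'\in\rho}\mathsf{T}_{ii'}/\xi_{b'}$. Thus \eqref{eq:weight} is
the usual rule of taking the residues of a quiver integrand one atom
at a time~\cite{NP,BSY}. It fixes all signs.

\begin{lem}
  \label{lem:order}
  The weight $w(\rho)$ does not depend on the order in which the atoms
  are added.
\end{lem}
\begin{proof}
  It suffices to exchange two atoms $b=(i,x)$ and $b'=(i',y)$ of which
  neither forces the other. By~\eqref{eq:sym} we only need
  $n_1(\mathsf{T}_{ii'}\xi_b/\xi_{b'})=0$. Counting powers of $m$, a
  constant term requires $|i-i'|\leq1$. If $i=i'$, it requires
  $q^{x-y}$ to be $1$ or some $q_c^{\pm1}$, and then $x,y$ are
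  comparable. If the slices are adjacent, let $|i|>|i'|$ and let $c$
  be the colour of the crossing between them. The $m$-independent part
  of $\mathsf{T}_{ii'}\xi_b/\xi_{b'}$ is $-p_c^*q^{x-y}$. It has a
  constant term only if $y=x-\varepsilon_I+k\mathbf{1}$ with
  $c\notin I$. For $k\leq0$ we get $y\leq x$, so $b$ forces $b'$. For
  $k\geq1$ we get $y\geq x+\varepsilon_c$, so $b'$ forces $b$.
\end{proof}

\begin{thm}
  \label{thm:vertex}
  For any colours and any legs, $T(\rho)=T(\rho_{\min})\,w(\rho)$.
  Hence
  \begin{equation}
    \label{eq:vertex}
    \langle\mu|\Sp|\lambda\rangle=T(\rho_{\min})\sum_\rho w(\rho),
  \end{equation}
  where $T(\rho_{\min})$ is the nonzero product obtained
  from~\eqref{eq:under} and~\eqref{eq:over}.
\end{thm}

\begin{proof}
  In the first three steps we take $\lambda=\mu=\varnothing$.

  \emph{Step 1: the vertex operators.} Move the gradings of $W$
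  in~\eqref{eq:spiral} outwards to the vacua and
  use~\eqref{eq:fusion}. Conjugate the $a$-th Fock space by $m^{-a}$
  to the power of its degree, which does not change the vacuum
  average. The $i$-th crossing then has the argument $v=s_i$ for
  $i\leq0$ and $v=s_i/q_{c_i}$ for $i\geq1$. By
  Theorem~\ref{thm:cross} it is a scalar times
  $\Gamma_-(\mathsf{C}_i)\Gamma_+(\mathsf{A}_i)$, where
  \begin{equation}
  \begin{aligned}
    \mathsf{C}_i&=\delta_{i\leq0}\,(1-K)s_i-P_iD_i,&
    D_i&=Z_i-\tau_iZ_{i-1},\\
    \mathsf{A}_i&=\delta_{i\geq1}\,\frac{1-K^{-1}}{s_iP_i}+\overline{D}_i,\qquad&
    \overline{D}_i&=Z_i^*-mZ_{i-1}^* .
  \end{aligned}
  \end{equation}
  The gradings of $V$ give a factor $K\Lambda$ to each atom with
  $i\equiv0$, $i\leq0$, and a factor $\Lambda$ to each atom with
  $i\equiv0$, $i>0$.

  \emph{Step 2: the contractions.} The vacuum average of the vertex
  operators is
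  $\PE\big[\sum_{i>j,\,i\equiv j}\mathsf{A}_i\mathsf{C}_j\big]$. Its
  terms linear in $Z$ involve the sums
  \begin{equation*}
    S_i^-=\sum_{j<i,\ j\equiv i,\ j\leq0}s_j,\qquad
    S_j^+=\sum_{i>j,\ i\equiv j,\ i\geq1}s_i^{-1}.
  \end{equation*}
  A shift of the summation index shows that
  $S_i^--mS_{i+1}^-=\delta_{i>0}\,\delta_{i\equiv0}$ and
  $S_j^+-\tau_{j+1}S_{j+1}^+=-\delta_{j<0}\,\delta_{j\equiv0}$. So the
  vacuum average, divided by its value $T(\varnothing)$ for the empty
  configuration, is
  \begin{equation}
    \label{eq:contr}
    \Eu\Big(\sum_{i>j,\ i\equiv j}P_iD_j\overline{D}_i
    +(K-1)\sum_{i>0,\ i\equiv0}Z_i^*
    +(K^{-1}-1)\sum_{i<0,\ i\equiv0}Z_i\Big).
  \end{equation}
  For $\xi\neq1,K$ we have
  $\Eu(K/\xi-1/\xi)=K\,\Eu(K^{-1}\xi-\xi)$. Hence the last two sums
  and the gradings of $V$ give the factor
  $\Lambda K\,\Eu(K^{-1}\xi_b-\xi_b)$ to each atom with $i\equiv0$,
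  $i\neq0$. They give $\Lambda K$ to each atom with $i=0$.

  Next, \eqref{eq:T} is equivalent to
  \begin{equation}
    \label{eq:Tsum}
    \sum_{b,b'\in\rho}\mathsf{T}_{ii'}\,\xi_b/\xi_{b'}
    =\sum_{i\equiv j}P_iD_j\overline{D}_i .
  \end{equation}
  The term $(i,j)$ on the right has degree $i-j$ in $m$. The first sum
  in~\eqref{eq:contr} is therefore the part of~\eqref{eq:Tsum} of
  positive degree. In $w(\rho)$ each unordered pair of distinct atoms
  occurs once. By~\eqref{eq:sym}, its part of negative degree can be
  replaced by the part of positive degree of the reversed pair. The
  terms $b=b'$ have a part of positive degree only for $N=1$, and it
  gives the factor $\Eu(-mP_i)$ in $\nu_i$. We have now accounted for
  all the factors of $w(\rho)$ that depend on $m$ or $\Lambda$.

  \emph{Step 3: the scalars.} Fix an order $<$ in which the boxes of
  $\pi_0$ can be added. A box $x\in\pi_0$ is created at a crossing
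  $\alpha=\alpha_x\leq0$ and removed at a crossing
  $\beta=\beta_x\geq1$. Its \emph{hook} consists of the atoms $(i,x)$
  with $\alpha\leq i<\beta$. By Lemma~\ref{lem:order} we may build
  $\rho$ hook by hook in the order $<$, and each hook by increasing
  $|i|$.

  The hook of $x$ contributes $s_jq^xd_j(x)$ to $D_j$ and
  $s_j^{-1}q^{-x}\bar d_j(x)$ to $\overline{D}_j$. The nonzero values
  are
  \begin{equation*}
    \begin{array}{c|cccc}
      &j=\alpha&\alpha<j\leq0&1\leq j<\beta&j=\beta\\
      \hline
      d_j&1&1-q_{c_j}&0&-1\\
      \bar d_j&1&0&1-q_{c_j}&-q_{c_j}
    \end{array}
  \end{equation*}
  Let $F(i,j)$ be $\kappa$, $P_i$ or $0$ when $i<j$, $i=j$ or $i>j$
  respectively. For $y<x$, the $m$-independent interaction of the two
  hooks in $w(\rho)$ is
  \begin{equation}
    \label{eq:hooks}
    \Eu\Big(q^{x-y}\sum_jP_j\,d_j(x)\,\bar d_j(y)\Big)
    =\Eu\Big(q^{x-y}\big(-\kappa+F(\alpha_x,\alpha_y)+F(\beta_y,\beta_x)\big)\Big).
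  \end{equation}
  Indeed, only $j=\alpha_y$ and $j=\beta_x$ contribute to the sum.

  Now consider the scalars in~\eqref{eq:under} and~\eqref{eq:over},
  using the order $<$ within each crossing. If all boxes were added in
  the order $<$ and removed in the opposite order, then
  by~\eqref{eq:res} the coefficients of $e$ and $f$ would give
  \begin{equation*}
    \prod_{x\in\pi_0}\kappa^{-1}\,\Eu(K^{-1}q^x-q^x)\prod_{y<x}\Eu(-\kappa q^{x-y}).
  \end{equation*}
  By~\eqref{eq:exch}, the actual order gives an extra factor
  $\Eu(\kappa q^{x-y})$ when $\alpha_x<\alpha_y$, and another one when
  $\beta_y<\beta_x$. The factors $\Omega$ give $\Eu(P_jq^{x-y})$ when
  $\alpha_x=\alpha_y=j$, and when $\beta_x=\beta_y=j$. Together these
  reproduce~\eqref{eq:hooks} and the missing factors
  $\Eu(K^{-1}\xi_b-\xi_b)$ at $i=0$.

  What is left in $T(\rho)$ is
  $\kappa u_\beta/(u_\alpha P_\alpha^*P_\beta)$ for each hook. What is
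  left in $w(\rho)$ are the one-atom factors and the interactions
  $\Eu(-P_j^*)=P_jP_j^*/\kappa$ of neighbours within a hook. They
  agree:
  \begin{equation*}
    \prod_{\alpha\leq i<\beta}\frac{\kappa\,u_{i+1}}{u_iP_i^*P_{i+1}}
    \prod_{\alpha<j<\beta}\frac{P_jP_j^*}{\kappa}
    =\frac{\kappa\,u_\beta}{u_\alpha P_\alpha^*P_\beta}.
  \end{equation*}
  This proves the theorem without legs.

  \emph{Step 4: the legs.} Let $\rho$ and $\rho+b$ have legs
  $\lambda,\mu$. For large $n$ choose a finite configuration $\rho_n$
  that agrees with $\rho$ for $|i|\leq n$. One exists, because beyond
  that range we can remove the last box of every column in the
  direction $c_i$ at each crossing. Adding $b$ changes only two
  crossings, and their contractions with the crossings at $|i|>n$ tend
  to $1$ as power series in $m$. Hence
  $T(\rho_n+b)/T(\rho_n)\to T(\rho+b)/T(\rho)$. The difference
  $\mathsf{Y}_i(\rho_n)-\mathsf{Y}_i(\rho)$ consists of multiples of
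  the $p_c$ whose degree in $m$ is at least $n$ in absolute value.
  By~\eqref{eq:sym}, also
  $w(\rho_n+b)/w(\rho_n)\to w(\rho+b)/w(\rho)$. The two limits
  coincide by Steps 1--3.
\end{proof}

For a single NS5 brane take $c_1=3$ and put
\begin{equation}
  \label{eq:t}
  t_1=q_3/M,\qquad t_2=M,\qquad t_3=q_1,\qquad t_4=q_2,\qquad
  Q=\Lambda K^{1/2},
\end{equation}
so that $t_1t_2t_3t_4=1$. The map
$(i,x)\mapsto(x_3+\max(i,0),\,x_3+\max(-i,0),\,x_1,\,x_2)$ identifies
atoms with points of $\mathbb{Z}_{\geq0}^4$, and $\xi_b$ with the
corresponding monomial in $t_1,\ldots,t_4$. The
configurations~\eqref{eq:config} become the diagonal slicings of solid
partitions with legs along the first two axes. Let
\begin{equation}
\begin{gathered}
  \Pi=(1-t_1)(1-t_2)(1-t_3),\qquad Z=\sum_iZ_i,\qquad
  \mathsf{v}_\rho=Z-KZ^*-\Pi^*ZZ^*,\\
  \mathsf{h}(\rho)=\#\{(a,a,a,d)\in\rho:\ a<d\},
\end{gathered}
\end{equation}
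where the legs in $Z$ are summed as geometric series.

\begin{thm}
  \label{thm:M4}
  For $N=1$ the spiralling D7 brane gives the magnificent four vertex
  with two legs, with the signs of~\cite{NP,CKM1}:
  \begin{equation}
    \label{eq:M4}
    \frac{\langle\mu|\Sp|\lambda\rangle}{T(\rho_{\min})}
    =\sum_\rho(-Q)^{|\rho\setminus\rho_{\min}|}\,
    (-1)^{\mathsf{h}(\rho)-\mathsf{h}(\rho_{\min})}\;
    \ah(\mathsf{v}_{\rho_{\min}}-\mathsf{v}_\rho).
  \end{equation}
\end{thm}

\begin{proof}
  We have to identify $w(\rho)$ with the summand. The derivation of
  the signs from residues is due to~\cite{NP}; we carry it out in our
  conventions. Let $\rho$ be finite. Here
  $\mathsf{T}=\prod_{k=1}^4(1-t_k)=\Pi+\Pi^*$, and~\eqref{eq:flip}
  gives
  \begin{gather*}
    \nu=\frac{(1-t_1t_2)(1-t_2t_3)(1-t_2t_4)}
      {(1-t_1^{-1})(1-t_2)(1-t_3^{-1})(1-t_4^{-1})}=-\ah(\Pi^*),\\
    K\,\Eu(K^{-1}\xi-\xi)=(-1)^{1-\delta_{\xi,1}}K^{1/2}\,\ah(K/\xi-\xi),\\
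    \Eu(\mathsf{T}\xi_b/\xi_{b'})=(-1)^{n_1(\Pi\xi_{b'}/\xi_b)}\,
      \ah\big(\Pi^*\xi_b/\xi_{b'}+\Pi^*\xi_{b'}/\xi_b\big).
  \end{gather*}
  So $w(\rho)=\pm Q^{|\rho|}\,\ah(-\mathsf{v}_\rho)$. Fix
  $b=(b_1,b_2,b_3,b_4)$. A constant term in $\Pi\xi_{b'}/\xi_b$ arises
  when $b'=b-\varepsilon_I-k\mathbf{1}$ with $I\subset\{1,2,3\}$. Such
  a point $b'\neq b$ precedes $b$ exactly when $k\geq0$. Counting $b$
  itself, the number of these points in $\mathbb{Z}_{\geq0}^4$ with
  $k\geq0$ is
  \begin{equation*}
    \sum_{k=0}^{\min(b_1,\ldots,b_4)}2^{\#\{i\leq3\,:\,b_i>k\}} .
  \end{equation*}
  This is odd exactly when $b_1=b_2=b_3\leq b_4$. Also, $\xi_b=1$
  exactly when all four coordinates are equal. The total sign attached
  to $b$ is therefore $+1$ if $b_1=b_2=b_3<b_4$, and $-1$ otherwise.
  This proves~\eqref{eq:M4} without legs.

  With legs, cut them at $b_1,b_2<n$ and let $n\to\infty$ as in
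  Step~4. The cut changes $\mathsf{v}_{\rho+b}-\mathsf{v}_\rho$ by
  multiples of $(1-t_1)(1-t_3)$ and of $(1-t_2)(1-t_3)$ whose degree
  in $M$ tends to $\pm\infty$. These have rank $0$ and determinant
  $1$, so their contribution to $\ah$ tends to $1$.
\end{proof}

We add two remarks.
\begin{enumerate}
\item At $K=q_c$ the irreducible quotient of $\mathcal{M}(K)$ is the
  vertical Fock representation, spanned by the plane partitions
  without the box $\varepsilon_c$. The proofs above apply to it
  without change. For $K=q_2=t_4$ the sum~\eqref{eq:M4} runs over
  plane partitions, which is the setting of Theorem~1 of~\cite{Z}.
\item For $K=q_3=t_1t_2$ the D5 and NS5 branes have the same colour.
  The sum runs over the solid partitions that avoid $(1,1,0,0)$. This
  is the reduction to a hook mentioned in the conclusions of~\cite{Z}.
\end{enumerate}

\section{Unwinding the spiral}
\label{sec:unwind}
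In this section $V$ is any vertical and $W$ any horizontal
representation. For primitive $\rr$ with $0\leq\arg\rr<\frac\pi2$
define operators on $V$ by
\begin{equation}
  \label{eq:B}
  \mathcal{B}_\rr(M)={:}\exp\Big(-\sum_{n\geq1}\frac{\kappa_n}{n}\,
  \frac{M^{nr_1}(K\Lambda)^{nr_2}}{1-M^{nr_1}\Lambda^{nr_2}}\,
  h_{n\rr}h_{n\rr'}\Big){:}\,,\qquad
  \mathcal{B}(M)=\lprod_{0\leq\arg\rr<\pi/2}\mathcal{B}_\rr(M).
\end{equation}
Normal ordering puts the $h_{n\rr'}$ on the right. These are
wall-crossing operators of the kind introduced in~\cite{OS}. They
preserve $d_V$. Let $\mathcal{I}$ be the ideal generated by $\Lambda$
and $M$. Modulo any power of $\mathcal{I}$, only finitely many
$\mathcal{B}_\rr$ differ from $1$.

\begin{thm}
  \label{thm:main}
  For any vertical $V$ and horizontal $W$,
  \begin{equation}
    \label{eq:main}
    \Sp=\PE\big[L(\Lambda,K)\,L(M,\gamma)\big]\;
    \mathcal{B}(\gamma M)^{-1}\,\mathcal{V}\,\mathcal{B}(M),
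  \end{equation}
  where $\mathcal{V}$ is the vertex operator
  \begin{equation}
    \label{eq:V}
    \mathcal{V}=\exp\Big(-\sum_{n\geq1}\frac{\kappa_n\omega_n}{n}\,
      \frac{h_{(0,-n)}}{1-\Lambda^n}\Big)
    \exp\Big(\sum_{n\geq1}\frac{\kappa_n\omega_{-n}}{n}\,
      \frac{(K\Lambda)^n\,h_{(0,n)}}{1-(K\Lambda)^n}\Big).
  \end{equation}
\end{thm}

To prove this we rotate the half-plane in~\eqref{eq:R} through a right
angle. Let $\hh$ be an interval $[\vartheta,\vartheta+\pi)$ with
$0\leq\vartheta\leq\frac\pi2$, or $(\vartheta,\vartheta+\pi]$ with
$0\leq\vartheta<\frac\pi2$. Define $\mathcal{R}_\hh$ and
$\overline{\mathcal{R}}_\hh$ as in~\eqref{eq:R} with $\arg\rr\in\hh$,
and put $\mathcal{U}_\hh=g_R\mathcal{R}_\hh$ and
$\mathcal{O}_\hh=g_L\overline{\mathcal{R}}_\hh$.

Grade $H=V\otimes W$ by $(d_W,d_V)$. The factor $E_\rr$ shifts this
bidegree by nonnegative multiples of $\rr$. A matrix element of
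$\mathcal{R}_\hh$ or $\overline{\mathcal{R}}_\hh$ is thus a sum over
lattice paths in the first quadrant. By the ordering of the factors,
\begin{equation}
  \label{eq:paths}
  \text{each coordinate of such a path first weakly decreases and then
    weakly increases.}
\end{equation}
Hence the sum is finite, and $\mathcal{U}_\hh$, $\mathcal{O}_\hh$ act
on $H[[\Lambda,M]]$.

Fix $d\geq0$. The \emph{offset} of a homogeneous vector or covector is
its bidegree minus $(0,d)$. Let $\mathfrak{c}_\hh$ consist of $0$ and
the lattice vectors $\rr$ with $\arg\rr\in\hh$ and $r_1\geq0$. It lies
in the first quadrant.

\begin{lem}
  \label{lem:limit}
  The limits
  \begin{equation*}
    \Psi_\hh=\lim_{j\to\infty}\mathcal{U}_\hh^j\,|0\rangle\,(K\Lambda)^{-jd_V},
    \qquad
    \Phi_\hh=\lim_{j\to\infty}\Lambda^{-jd_V}\langle0|\,\mathcal{O}_\hh^j
  \end{equation*}
  exist. For $v\in V$ of degree $d$, the vector $\Psi_\hh v$ is the
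  only eigenvector of $\mathcal{U}_\hh$ with eigenvalue
  $(K\Lambda)^d$, offsets in $\mathfrak{c}_\hh$, and component
  $v\otimes|0\rangle$ of offset zero. The same holds for $\Phi_\hh$
  and the left eigenvectors of $\mathcal{O}_\hh$ with eigenvalue
  $\Lambda^d$. Modulo $\mathcal{I}^n$, a matrix element of
  $\Sp_\hh=\Phi_\hh\Psi_\hh$ involves only the $E_\rr$ from a finite
  set that does not depend on $\hh$.
\end{lem}
\begin{proof}
  A sum of vectors with arguments in $\hh$ is nonzero and has its
  argument in $\hh$. So $(K\Lambda)^{-d}\mathcal{U}_\hh$ preserves the
  space of series with offsets in $\mathfrak{c}_\hh$, and does not
  change the component of offset zero. It multiplies an output
  component of offset $\rr$ by $M^{r_1}(K\Lambda)^{r_2}$. On series
  without a component of offset zero it therefore raises the
  $\mathcal{I}$-adic order. This gives convergence and uniqueness. The
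  argument for $\Lambda^{-d}\mathcal{O}_\hh$ acting on covectors is
  the same. Modulo $\mathcal{I}^n$, only offsets with $r_1+r_2<n$
  occur between the turns. By~\eqref{eq:paths}, all contributing paths
  then lie in a fixed rectangle, which bounds their steps.
\end{proof}

Now fix a primitive $\rr$ with $\vartheta=\arg\rr\in[0,\frac\pi2)$.
The half-planes just before and just after this wall are
$\hh_-=[\vartheta,\vartheta+\pi)$ and
$\hh_+=(\vartheta,\vartheta+\pi]$. We abbreviate the subscripts
$\hh_\pm$ to $\pm$. For $n\geq1$ put
\begin{equation}
  z_n=M^{nr_1}\Lambda^{nr_2},\qquad k_n=K^{nr_2},\qquad \ell_n=\gamma^{nr_1}.
\end{equation}

\begin{lem}
  \label{lem:wall}
  There is an invertible operator $G$ on $H[[\Lambda,M]]$, shifting
  bidegrees by integer multiples of $\rr$, such that
  \begin{equation}
    \label{eq:conj}
    G\,\mathcal{U}_-=\mathcal{U}_+G,\qquad G\,\mathcal{O}_-=\mathcal{O}_+G.
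  \end{equation}
  Its averages over the vacuum of $W$ are
  \begin{equation}
    \label{eq:avG}
    \langle0|G|0\rangle=\mathcal{B}_\rr(\gamma M)
      \prod_{n\geq1}\frac{1-z_n}{1-z_n\ell_n},\qquad
    \langle0|G^{-1}|0\rangle=\mathcal{B}_\rr(M)^{-1}
      \prod_{n\geq1}\frac{1-z_nk_n\ell_n}{1-z_nk_n}.
  \end{equation}
\end{lem}

\begin{proof}
  Let $X$ and $Y$ now denote the products over the open interval
  $(\vartheta,\vartheta+\pi)$. Then
  \begin{equation}
    \mathcal{U}_-=g_RE_\rr X,\quad \mathcal{U}_+=g_RXE_{\rr'},\qquad
    \mathcal{O}_-=g_LYE_{\rr'}^{-1},\quad \mathcal{O}_+=g_LE_{\rr''}^{-1}Y.
  \end{equation}
  We build $G$ from the oscillators on the wall. Different modes $n$
  commute, so we treat one mode and drop the index. A product over $n$
  is understood. Put
  \begin{equation*}
    A^+=h_{n\rr}\otimes1,\quad A^-=\frac{\kappa_n}{n}\,h_{n\rr'}\otimes1,\qquad
    B^+=\frac{\kappa_n}{n}\,1\otimes h_{n\rr'},\quad B^-=1\otimes h_{n\rr''}.
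  \end{equation*}
  By~\eqref{eq:EHA}, $[A^-,A^+]=1-k^{-1}$ and $[B^-,B^+]=1-\ell$, and
  \begin{equation*}
    E_\rr=\exp(A^+B^+),\qquad E_{\rr'}=\exp(B^-A^-),\qquad
    E_{\rr''}=\exp(k\ell^{-1}A^+B^+).
  \end{equation*}
  Property (R1) for the present half-plane reads
  \begin{equation}
    \label{eq:comm}
    [X,A^++B^-]=[X,A^-+B^+]=0,\qquad [Y,kA^++B^-]=[Y,\ell A^-+B^+]=0.
  \end{equation}
  It may be applied to matrix elements: since $\vartheta<\frac\pi2$,
  only finitely many ordered monomials of a given degree contribute to
  a given matrix element in $W$.

  For a $2\times2$ matrix $S$ let $\mathcal{G}(S)$ be the exponential
  of
  \begin{equation*}
    S_{11}A^+A^-+S_{12}A^+B^++S_{21}B^-A^-+S_{22}B^-B^+,
  \end{equation*}
  ordered so that $A^+,B^-$ stand to the left of $A^-,B^+$. Wick's
  theorem gives
  \begin{equation}
    \label{eq:wick}
    \mathcal{G}(S)\,\mathcal{G}(S')=\mathcal{G}(S+S'+SJS'),\qquad
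    J=\mathrm{diag}(1-k^{-1},\,\ell-1).
  \end{equation}
  If all entries of $S$ except $S_{21}$ lie in $\mathcal{I}$, then
  $\mathcal{G}(S)$ acts on $H[[\Lambda,M]]$, because $B^-$ lowers
  $d_W$. If all entries except $S_{12}$ lie in $\mathcal{I}$, it acts
  on $\widehat{H}[[\Lambda,M]]$, where $\widehat{H}$ is the direct
  product of the graded components of $H$. The operators $X,Y$ map the
  first space to the second, and $g_R,g_L$ map the second to the
  first. So all compositions below are defined.

  Define five operators $\mathcal{G}(S)$ by the following table.
  \begin{equation*}
    \begin{array}{c|ccccc}
      &G&G_R&G_L&D&\widetilde{D}\\
      \hline
      \rule{0pt}{4.2ex}-(1-z)S&
      \begin{pmatrix}zk&zk\\1&z\end{pmatrix}&
      \begin{pmatrix}zk&1\\zk&z\end{pmatrix}&
      \begin{pmatrix}zk&k/\ell\\z\ell&z\end{pmatrix}&
      \begin{pmatrix}zk&zk\\zk&zk\end{pmatrix}&
      \begin{pmatrix}zk\ell&zk\\z\ell&z\end{pmatrix}
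    \end{array}
  \end{equation*}
  Conjugation by $g_R$ multiplies $A^+B^+$ by $zk$ and divides
  $B^-A^-$ by $zk$. For $g_L$ the factor is $z\ell$. Hence
  $Gg_R=g_RG_R$ and $Gg_L=g_LG_L$. Multiplying the matrices by the
  rule~\eqref{eq:wick} gives
  \begin{equation}
    \label{eq:four}
    E_{\rr'}G=D=G_RE_\rr,\qquad GE_{\rr'}=\widetilde{D}=E_{\rr''}G_L .
  \end{equation}
  The operator $D$ is a series in $A^++B^-$ and $A^-+B^+$, so it
  commutes with $X$ by~\eqref{eq:comm}. Likewise $\widetilde{D}$ is a
  series in $kA^++B^-$ and $\ell A^-+B^+$, so it commutes with $Y$.
  Therefore
  \begin{gather*}
    Gg_RE_\rr X=g_RDX=g_RXD=g_RXE_{\rr'}G,\\
    Gg_LYE_{\rr'}^{-1}=g_LE_{\rr''}^{-1}\widetilde{D}\,YE_{\rr'}^{-1}
    =g_LE_{\rr''}^{-1}Y\widetilde{D}E_{\rr'}^{-1}=g_LE_{\rr''}^{-1}YG,
  \end{gather*}
  which is~\eqref{eq:conj}.

  Since $r_1>0$, we have
  $\langle0|(B^-)^i(B^+)^j|0\rangle=\delta_{ij}\,j!\,(1-\ell)^j$.
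  Summing the Gaussian series gives
  \begin{equation}
    \label{eq:gauss}
    \langle0|\mathcal{G}(S)|0\rangle=\frac1\eta\;
    {:}\exp(\zeta A^+A^-){:}\,,\qquad
    \eta=1-(1-\ell)S_{22},\quad
    \zeta=S_{11}+\frac{(1-\ell)S_{12}S_{21}}{\eta}.
  \end{equation}
  For $G$ we find $\eta=\frac{1-z\ell}{1-z}$ and
  $\zeta=-\frac{zk\ell}{1-z\ell}$, which is the first formula
  in~\eqref{eq:avG}. Next, $G^{-1}|0\rangle=D^{-1}E_{\rr'}|0\rangle
  =D^{-1}|0\rangle$. By~\eqref{eq:wick}, $D^{-1}=\mathcal{G}(S)$ with
  all entries of $S$ equal to $\frac{zk}{1-zk\ell}$. This gives
  $\eta=\frac{1-zk}{1-zk\ell}$ and $\zeta=\frac{zk}{1-zk}$. Finally,
  by~\eqref{eq:wick} again, the inverse of
  ${:}\exp\big(\frac{zk}{1-zk}A^+A^-\big){:}$ is
  ${:}\exp\big(-\frac{zk}{1-z}A^+A^-\big){:}$, which is the $n$-th
  factor of $\mathcal{B}_\rr(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
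  Consider one wall $\rr$, and let $v\in V$ have degree $d$.
  By~\eqref{eq:conj}, $G^{-1}\Psi_+v$ is an eigenvector of
  $\mathcal{U}_-$ with eigenvalue $(K\Lambda)^d$. Its offsets lie in
  the closed half-plane $[\vartheta,\vartheta+\pi]$ and have
  nonnegative first coordinate, so they lie in $\mathfrak{c}_-$. The
  nonzero offsets of $\Psi_+v$ are not on the line $\mathbb{R}\rr$.
  Hence the component of $G^{-1}\Psi_+v$ of offset zero is
  $\big(\langle0|G^{-1}|0\rangle v\big)\otimes|0\rangle$. The
  uniqueness in Lemma~\ref{lem:limit}, and the same argument for
  covectors, give
  \begin{equation*}
    G^{-1}\Psi_+=\Psi_-\,\langle0|G^{-1}|0\rangle,\qquad
    \Phi_+G=\langle0|G|0\rangle\,\Phi_- .
  \end{equation*}
  Multiplying these equalities and using~\eqref{eq:avG}, we get
  \begin{equation}
    \label{eq:jump}
    \Sp_-=\prod_{n\geq1}\frac{(1-z_nk_n)(1-z_n\ell_n)}{(1-z_n)(1-z_nk_n\ell_n)}\;
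    \mathcal{B}_\rr(\gamma M)^{-1}\,\Sp_+\,\mathcal{B}_\rr(M).
  \end{equation}

  Fix the degrees of the two external states and work modulo a power
  of $\mathcal{I}$. By Lemma~\ref{lem:limit}, $\Sp_\hh$ changes at
  only finitely many walls. Likewise only finitely many walls give
  nontrivial factors in~\eqref{eq:jump}. So we can
  iterate~\eqref{eq:jump} from $\hh=[0,\pi)$ to
  $\hh=[\frac\pi2,\frac{3\pi}2)$. The vectors $n\rr$ run once over all
  $(i,j)$ with $i\geq1$, $j\geq0$. The scalar factors therefore
  multiply to
  \begin{equation*}
    \PE\Big[\sum_{i\geq1,\,j\geq0}M^i\Lambda^j(1-\gamma^i)(1-K^j)\Big]
    =\PE\big[L(\Lambda,K)\,L(M,\gamma)\big].
  \end{equation*}

  It remains to compute $\Sp_\hh$ for $\hh=[\frac\pi2,\frac{3\pi}2)$.
  Every factor of $\mathcal{R}_\hh$ except the leftmost one is the
  exponential of operators that lower $d_W$. Every factor of
  $\overline{\mathcal{R}}_\hh$ except the rightmost one is the
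  exponential of operators that raise $d_W$. Hence
  \begin{equation}
    \label{eq:vac}
    \mathcal{R}_\hh|0\rangle=
      \exp\Big(\sum_{n\geq1}\frac{\kappa_n}{n}\omega_{-n}h_{(0,n)}\Big)|0\rangle,
    \qquad
    \langle0|\overline{\mathcal{R}}_\hh=
      \langle0|\exp\Big(-\sum_{n\geq1}\frac{\kappa_n}{n}\omega_nh_{(0,-n)}\Big),
  \end{equation}
  where the exponentials act on $V$. Thus $W$ stays in its vacuum
  along the whole spiral. The gradings multiply $h_{(0,n)}$ by
  $(K\Lambda)^{jn}$ with $j\geq1$, and $h_{(0,-n)}$ by $\Lambda^{jn}$
  with $j\geq0$. Summing over $j$ gives $\Sp_\hh=\mathcal{V}$.
\end{proof}

\section{The product formula}
\label{sec:product}
To apply Theorem~\ref{thm:main} to a stack of NS5 branes we need its
vacuum eigenvalues. They are known, but we derive them to fix the
normalization.

\begin{lem}
  \label{lem:omega}
  For $W=\mathcal{F}_{c_1}(u_1)\otimes\cdots\otimes\mathcal{F}_{c_N}(u_N)$,
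  \begin{equation}
    \label{eq:omega}
    \omega_n=\sum_{a=1}^N\Big(\frac{u_a}{P_a}\Big)^{[n]},\qquad
    \omega_{-n}=-\sum_{a=1}^N\Big(\frac{1}{u_aP_a^*}\Big)^{[n]}.
  \end{equation}
\end{lem}
\begin{proof}
  The vacuum averages of $\mathcal{R}$ and $\overline{\mathcal{R}}$
  in~\eqref{eq:R} are the two exponentials in~\eqref{eq:vac}. On
  $\mathcal{M}(K)$ the $h_{(0,\pm n)}$ generate a nondegenerate
  Heisenberg algebra, so these exponentials determine
  $\omega_{\pm n}$. By~\eqref{eq:fusion} the $\omega_{\pm n}$ are
  additive, and we may take $N=1$.

  By~\eqref{eq:EHA}, $h_{(-1,n)}=[h_{(-1,n-1)},h_{(0,1)}]$ and
  $\theta_{(0,n)}=\kappa[h_{(-1,n)},h_1]$. By~\eqref{eq:Fock},
  $h_{(0,1)}$ acts as $u/p_c$ in degree zero and as $u/p_c-u$ in
  degree one. Hence $h_{(-1,n)}|0\rangle=u^nh_{-1}|0\rangle$ and
  $\theta_{(0,n)}|0\rangle=(1-q_c)u^n|0\rangle$. Taking the logarithm
  of the generating series gives $\kappa_n\omega_n=(1-q_c^n)u^n$. The
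  same relations rotated through $\pi$ give
  $\theta_{(0,-n)}|0\rangle=(1-q_c^{-1})u^{-n}|0\rangle$, and so
  $\kappa_n\omega_{-n}=(1-q_c^{-n})u^{-n}$.
\end{proof}

Eqs.~\eqref{eq:vertex}, \eqref{eq:main} and~\eqref{eq:omega} give a
closed expression for the two-leg vertex of every
fourfold~\eqref{eq:CY}. Without legs it becomes a product.

\begin{thm}
  \label{thm:product}
  For any $N\geq1$ and any colours $c_1,\ldots,c_N$, the sum over all
  finite configurations is
  \begin{equation}
    \label{eq:product}
    \sum_\rho w(\rho)=\PE\bigg[L(\Lambda,K)\bigg(L(M,\gamma)
    -\sum_{a,a'=1}^N\frac{u_{a'}}{u_a}\,\frac{\kappa}{P_a^*P_{a'}}\bigg)\bigg].
  \end{equation}
  This is an identity of power series in $\Lambda$ whose coefficients
  are rational functions of the other variables.
\end{thm}
\begin{proof}
  For $r_2>0$ the operator $\mathcal{B}_\rr$ fixes
  $|\varnothing\rangle$ and $\langle\varnothing|$. The operator
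  $\mathcal{B}_{(1,0)}$ multiplies them by a scalar independent of
  $\Lambda$. The relation
  $[h_{(0,-n)},h_{(0,n)}]=n(1-K^{-n})/\kappa_n$ gives
  \begin{equation*}
    \langle\varnothing|\mathcal{V}|\varnothing\rangle
    =\exp\sum_{n\geq1}\frac{\kappa_n}{n}\,\omega_n\omega_{-n}\,L(\Lambda^n,K^n).
  \end{equation*}
  By Theorems~\ref{thm:vertex} and~\ref{thm:main} and
  Lemma~\ref{lem:omega}, the two sides of~\eqref{eq:product}, expanded
  in $M$, agree up to a factor independent of $\Lambda$. Both equal
  $1$ at $\Lambda=0$. At each order in $\Lambda$ both are rational
  functions, so they are determined by their expansions.
\end{proof}

We end with some examples, writing $[t]=t^{1/2}-t^{-1/2}$.
\begin{enumerate}
\item For $N=1$ and the variables~\eqref{eq:t}, the inner bracket
  in~\eqref{eq:product} is
  $\frac{[t_1t_2]}{[t_3][t_4]}-\frac{[t_1t_2]}{[t_1][t_2]}$. Since
  $[t_1][t_2]-[t_3][t_4]=[t_1t_3][t_2t_3]$, we get
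  \begin{equation}
    \label{eq:Nek}
    \sum_\rho(-Q)^{|\rho|}(-1)^{\mathsf{h}(\rho)}\,\ah(-\mathsf{v}_\rho)
    =\PE\bigg[\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3][t_4]}\,
    \frac{[K]}{[K^{1/2}Q][K^{1/2}Q^{-1}]}\bigg].
  \end{equation}
  This is Nekrasov's formula, here obtained independently
  of~\cite{KR}.

\item For $N=2$ and colours $(1,2)$, the fourfold is the conifold
  $y_+y_-=z_1z_2$ times $\mathbb{C}$. With
  $\Lambda=\Lambda_0\Lambda_1$ we get
  \begin{equation}
    \sum_\rho w(\rho)=\PE\bigg[L(\Lambda,K)\bigg(L(M,q_3)
    +\frac{1-q_1^{-1}}{p_1}+\frac{1-q_2^{-1}}{p_2}
    -\frac{q_1^{-1}\Lambda_1+q_2^{-1}\Lambda_1^{-1}}{1-q_3}\bigg)\bigg].
  \end{equation}
  The colours $(1,2,3)$ give $y_+y_-=z_1z_2z_3$, which is neither an
  orbifold nor a toric threefold times $\mathbb{C}$.

\item For an example with a leg take $N=1$, $\mu=\varnothing$, and let
  $\lambda$ be one box. The operator $\mathcal{B}_{(i,1)}(M)$ acts on
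  $|\lambda\rangle$ by $\frac{1-K\Lambda M^i}{1-\Lambda M^i}$, and the
  $\mathcal{B}_\rr$ with $r_2\geq2$ act trivially. The operator
  $\mathcal{V}$ gives an extra factor proportional to
  $(1-\Lambda)^{-1}$. So the vertex~\eqref{eq:M4} is
  the series~\eqref{eq:Nek} multiplied by
  $\PE\big[\Lambda\frac{1-Kt_2}{1-t_2}\big]$.
\end{enumerate}

\section{Conclusions}
\label{sec:concl}
The same spiral can be expanded in two ways. Inserting the states of
the vertical brane between the crossings gives a sum over
four-dimensional crystals. Rotating the slopes of the $R$-matrix gives
a product over the lattice points of a quadrant, times a free boson
operator. The first expansion proves the conjecture of~\cite{Z} on
spiralling D7 branes. The second computes the resulting sums for all
the fourfolds~\eqref{eq:CY}.

Eq.~\eqref{eq:main} also gives an $R$-matrix reason for the existence
of closed two-leg formulas: once an operator is removed from each leg,
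only the exponential $\mathcal{V}$ remains. The formula of~\cite{KOO}
has the same form, with relative boundary conditions on the legs. We
expect that at $K=q_2$ the operators $\mathcal{B}$ implement this
change of boundary conditions, but we have not proved it.

Two further questions remain open. Our legs run along $y_+$ and $y_-$
only. Legs along the other axes would need crossings that change the
asymptotics of the plane partitions. Also, for $N>1$ our weights are
defined by the residue rule~\eqref{eq:weight}, and we have not
compared their signs with those induced by an orientation of the
corresponding moduli spaces.

\begin{thebibliography}{99}
\bibitem{Z} Y.~Zenkevich, \emph{Spiralling branes and $R$-matrices},
  arXiv:2312.16990.

\bibitem{DIM} J.~Ding and K.~Iohara, Lett. Math. Phys. \textbf{41}
  (1997) 181--193, arXiv:q-alg/9608002.\\
  K.~Miki, J. Math. Phys. \textbf{48} (2007) 123520.

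\bibitem{AFS} H.~Awata, B.~Feigin and J.~Shiraishi, JHEP \textbf{03}
  (2012) 041, arXiv:1112.6074.

\bibitem{Zmixed} Y.~Zenkevich, \emph{Mixed network calculus}, JHEP
  \textbf{12} (2021) 027, arXiv:2012.15563.

\bibitem{ZHW} Y.~Zenkevich, arXiv:2212.14808.

\bibitem{Nek} N.~Nekrasov, \emph{Magnificent four}, arXiv:1712.08128.

\bibitem{NP} N.~Nekrasov and N.~Piazzalunga, \emph{Magnificent four
    with colors}, arXiv:1808.05206.

\bibitem{KOO} Ya.~Kononov, A.~Okounkov and A.~Osinenko, \emph{The
    2-leg vertex in K-theoretic DT theory}, Commun. Math. Phys.
  \textbf{382} (2021) 1579--1599, arXiv:1905.01523.

\bibitem{KR} M.~Kool and J.~V.~Rennemo, \emph{Proof of a magnificent
    conjecture}, arXiv:2507.02852.

\bibitem{COHA} \emph{Cohomological Hall algebra of affine four-space},
  arXiv:2612.45757.

\bibitem{CKM1} Y.~Cao, M.~Kool and S.~Monavari, \emph{K-theoretic
    DT/PT correspondence for toric Calabi-Yau 4-folds},
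  arXiv:1906.07856.

\bibitem{CKM2} Y.~Cao, M.~Kool and S.~Monavari, \emph{A
    Donaldson-Thomas crepant resolution conjecture on Calabi-Yau
    4-folds}, arXiv:2301.11629.

\bibitem{ST} R.~J.~Szabo and M.~Tirelli, \emph{Instanton counting and
    Donaldson-Thomas theory on toric Calabi-Yau four-orbifolds},
  arXiv:2301.13069.

\bibitem{Liu} X.~Liu, \emph{Donaldson-Thomas invariants of
    $[\mathbb{C}^4/\mathbb{Z}_r]$}, arXiv:2507.21582.

\bibitem{Franco} S.~Franco, \emph{4d crystal melting, toric Calabi-Yau
    4-folds and brane brick models}, arXiv:2311.04404.

\bibitem{BSY} J.~Bao, R.-K.~Seong and M.~Yamazaki, \emph{The origin of
    Calabi-Yau crystals in BPS states counting}, arXiv:2401.02792.

\bibitem{KNcon} T.~Kimura and G.~Noshita, \emph{Gauge origami of the
    conifold $\times\,\mathbb{C}$}, arXiv:2609.23556.

\bibitem{MacR} H.~Awata, H.~Kanno, A.~Mironov, A.~Morozov, K.~Suetake
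  and Y.~Zenkevich, \emph{The MacMahon $R$-matrix}, JHEP \textbf{04}
  (2019) 097, arXiv:1810.07676.

\bibitem{KN} T.~Kimura and G.~Noshita, \emph{Gauge origami and quiver
    W-algebras}, JHEP \textbf{05} (2024) 208, arXiv:2310.08545.

\bibitem{Z2} Y.~Zenkevich, \emph{Spiralling branes, affine
    $qq$-characters and elliptic integrable systems},
  arXiv:2412.20926.

\bibitem{JKOS} M.~Jimbo, H.~Konno, S.~Odake and J.~Shiraishi,
  Transform. Groups \textbf{4} (1999) 303--327, arXiv:q-alg/9712029.

\bibitem{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy and Ph.~Roche,
  \emph{Universal solutions of quantum dynamical Yang-Baxter
    equations}, arXiv:q-alg/9712037.

\bibitem{BS} I.~Burban and O.~Schiffmann, \emph{On the Hall algebra of
    an elliptic curve, I}, Duke Math. J. \textbf{161} (2012)
  1171--1231.

\bibitem{Negut} A.~Negu\c{t}, \emph{The $R$-matrix of the quantum
    toroidal algebra}, arXiv:2005.14182.

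\bibitem{Zwall} Y.~Zenkevich, \emph{Wall crossing, string networks and
    quantum toroidal algebras}, arXiv:2512.24988.

\bibitem{EV} P.~Etingof and A.~Varchenko, \emph{Dynamical Weyl groups
    and applications}, Adv. Math. \textbf{167} (2002) 74--127.

\bibitem{OS} A.~Okounkov and A.~Smirnov, \emph{Quantum difference
    equation for Nakajima varieties}, arXiv:1602.09007.

\bibitem{Sch} O.~Schiffmann, \emph{Drinfeld realization of the
    elliptic Hall algebra}, arXiv:1004.2575.

\bibitem{FHHSY} B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi and
  S.~Yanagida, \emph{A commutative algebra on degenerate
    $\mathbb{CP}^1$ and Macdonald polynomials}, arXiv:0904.2291.

\bibitem{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin,
  \emph{Quantum toroidal $\mathfrak{gl}_1$ algebra: plane partitions},
  arXiv:1110.5310.

\bibitem{FJMMR} B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin,
  \emph{Finite type modules and Bethe ansatz for quantum toroidal
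    $\mathfrak{gl}_1$}, arXiv:1603.02765.
\end{thebibliography}
\end{document}
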